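\documentclass[a4paper, 11pt]{amsart}

\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\usepackage[margin=1.3in]{geometry}
\usepackage{enumitem}
\usepackage[linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Spc}{\mathscr{S}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\map}{\mathrm{Map}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\colim}{colim}

\title[A short proof of the pasting theorem]{A short proof of the pasting theorem for iterated Segal spaces}
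\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Ruit's pasting theorem for $d$-uple Segal spaces. Every box of a locally composable pasting shape has a finest subdivision. As a result, the nerve of the shape is obtained from any covering by one pushout for each missing box.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The squares of a double category can be composed both side by side and one above the other. More generally, the $d$-uple categories of Ehresmann \cite{Ehresmann} have box-shaped cells, with one composition for each of $d$ coordinate directions. Their homotopy coherent counterparts are the \textit{$d$-uple Segal spaces}, which satisfy the Segal condition of \cite{Rezk} in each of $d$ simplicial variables (see for instance \cite{Haugseng}).

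An arrangement of cells can usually be composed in several orders, and a \textit{pasting theorem} guarantees that the order does not matter. In the strict setting, Power \cite{Power} proved such a theorem for 2-categories, and Dawson and Par\'e \cite{DawsonPare} proved one for double categories. Coherent versions were obtained for $(\infty,2)$-categories by Columbus \cite{Columbus} and by Hackney, Ozornova, Riehl and Rovelli \cite{HORR}. Campion \cite{Campion} treated $(\infty,n)$-categories, and Chanavat \cite{Chanavat} extended his result.

The pasting theorem for $d$-uple Segal spaces is due to Ruit \cite{Ruit}, whose proof is the only one known to us.\footnote{The recent preprint \cite{Moduli} also studies pasting diagrams by means of $d$-fold Segal spaces. Its full text was not available to us, and we make no comparison with it.} That proof filters the nerve of a pasting shape by dimension, and inducts on the height of the shape in each dimension. The inductive step requires a theory of division pairs and fillable subshapes, a separate analysis of grids with a hole, and repeated use of a criterion for a union of inclusions to be a Segal equivalence.

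Here we prove the same theorem without these tools, by sorting the simplices of the nerve according to the box that they subdivide. It turns out that every box has a \textit{finest} subdivision. All the simplices that subdivide a given box can therefore be attached at once, by gluing in a single representable along its outer boundary. If the box is a composite, then the Segal condition shows directly that this gluing is an equivalence.

\subsection*{Content of the paper}
Section~\ref{sec.prelims} contains the two standard facts about Segal equivalences that we need. In Section~\ref{sec.shapes}, we recall Ruit's definitions in geometric language and state his theorem:

\begin{thmintro}[The pasting theorem]
Let $I$ be a locally composable pasting shape of dimension $d$, covered by subshapes $I_1, \dotsc, I_n$. Then these subshapes generate $I$, and the nerve of $I$ is the colimit, in $d$-uple Segal spaces, of the nerves of the $I_i$ and their intersections.
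\end{thmintro}

\noindent See Theorem~\ref{thm.pasting} for the exact formulation. The proof occupies Section~\ref{sec.proof}, and it uses no result of \cite{Ruit}. In Section~\ref{sec.outlook}, we record what the argument says about more general shapes.

Two debts should be pointed out. The idea of adjoining composite cells one at a time, under the control of their posets of subdivisions, appears for $\Theta_n$-spaces in \cite{Campion} and again in \cite{Chanavat}. There the main work is to prove that these posets are contractible, whereas ours have a greatest element. Our combinatorial lemmas have relatives in \cite[Subsection 3.2]{Ruit}: Lemma~\ref{lem.atoms} is a variant of a statement there about open vertebrae, and the existence of finest subdivisions could also be extracted from the factorization lemmas there. What we add is a direct proof that finest subdivisions exist, and the observation that they make the remaining machinery unnecessary.

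\subsection*{Conventions}
Our reference for $\infty$-categories is \cite{HTT}.
\begin{itemize}
\item We write $\Spc$ for the $\infty$-category of spaces, and treat sets as discrete spaces.
\item The letter $d$ denotes a positive integer, and the index $a$ runs over $1, \dotsc, d$.
\item The symbol $\cup$ always denotes the set-theoretic union. The union of pasting shapes in the sense of \cite{Ruit} is written $\vee$.
\end{itemize}

\section{Preliminaries}\label{sec.prelims}

\subsection{Iterated Segal spaces}
A simplicial space $X$ is a \textit{Segal space} if the maps $X_n \to X_1 \times_{X_0} \dotsb \times_{X_0} X_1$ are equivalences for $n \geq 2$. A \textit{$d$-uple Segal space} is a functor $\Delta^{\op, \times d} \to \Spc$ that is a Segal space in each variable when the others are fixed. These form a reflective subcategory $\Cat^d(\Spc)$ of the $\infty$-category of $d$-uple simplicial spaces \cite[Proposition 5.5.4.15]{HTT}. We denote the reflection by $L$.

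\begin{definition}
A map $f$ of $d$-uple simplicial spaces is a \textit{Segal equivalence} if $Lf$ is an equivalence, that is, if $\map(f, Z)$ is an equivalence for all $Z \in \Cat^d(\Spc)$.
\end{definition}

Segal equivalences satisfy 2-out-of-3 and are stable under pushouts. Since a pushout of sets along an injection is also a pushout of spaces, we obtain:

\begin{lemma}\label{lem.gluing}
Let $X$ and $Y$ be subobjects of a $d$-uple simplicial set. If $X \cap Y \to Y$ is a Segal equivalence, then so is $X \to X \cup Y$. \qed
\end{lemma}

\subsection{Outer boundaries}
The simplices of the representable $d$-uple simplicial set $\Delta[n_1, \dotsc, n_d]$ are the tuples of monotone maps $f_a : [m_a] \to [n_a]$.

\begin{definition}
The \textit{outer boundary} $O[n_1, \dotsc, n_d] \subset \Delta[n_1, \dotsc, n_d]$ consists of the tuples in which some $f_a$ misses $0$ or misses $n_a$.
\end{definition}

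\begin{lemma}\label{lem.outer}
If $n_a \geq 2$ for some $a$, then $O[n_1, \dotsc, n_d] \to \Delta[n_1, \dotsc, n_d]$ is a Segal equivalence.
\end{lemma}
\begin{proof}
By symmetry, assume that $n := n_1 \geq 2$. The simplicial set $O[n]$ is the union of the first and last faces of $\Delta[n]$, which meet in a copy of $\Delta[n-2]$. For a Segal space $X$, restriction along $O[n] \to \Delta[n]$ is therefore the map
\[
X_n \to X_{n-1} \times_{X_{n-2}} X_{n-1} \simeq X_{n-1} \times_{X_0} X_1,
\]
which is an equivalence. This settles the case $d = 1$.

The general case is the usual pushout-product argument. Write $M \boxtimes K$ for the external product of a simplicial set $M$ and a $(d-1)$-uple simplicial set $K$. For $Z \in \Cat^d(\Spc)$ we have $\map(M \boxtimes K, Z) \simeq \map(M, X)$, where $X_m = \map(K, Z_{m, \bullet, \dotsc, \bullet})$. This $X$ is a limit of Segal spaces of the form $Z_{\bullet, m_2, \dotsc, m_d}$, so it is a Segal space. Hence $O[n] \boxtimes K \to \Delta[n] \boxtimes K$ is a Segal equivalence for every $K$. Now put $O' = O[n_2, \dotsc, n_d]$ and $\Delta' = \Delta[n_2, \dotsc, n_d]$, and consider
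\[
O[n] \boxtimes \Delta' \to (O[n] \boxtimes \Delta') \cup (\Delta[n] \boxtimes O') \to \Delta[n] \boxtimes \Delta'.
\]
The composite is a Segal equivalence by the case $K = \Delta'$. The first map is one by the case $K = O'$ and Lemma~\ref{lem.gluing}. Hence so is the second, which is the map in the statement.
\end{proof}

\section{Pasting shapes, meshes and nerves}\label{sec.shapes}

The notions in this section are those of \cite[Section 3]{Ruit}, except for the auxiliary terms \textit{atom}, \textit{mesh} and \textit{frame}. Ruit records a box by its two extreme corners, whereas we use the region of $\R^d$ that it occupies.

\begin{definition}
A \textit{box} is a set $b = \prod_a [x_a, y_a] \subset \R^d$, where $x_a \leq y_a$ are natural numbers. It is a \textit{$k$-box} if $x_a < y_a$ for exactly $k$ indices. We call it \textit{solid} if $k = d$ and \textit{thin} otherwise. A \textit{face} of $b$ is obtained by replacing some of the intervals by one of their endpoints. For an integer $t$ with $x_a < t < y_a$, we call $b$ the \textit{join} of the two boxes $\{z \in b \mid z_a \leq t\}$ and $\{z \in b \mid z_a \geq t\}$.

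A \textit{$d$-dimensional pasting shape} is a set $I$ of boxes in $\R^d$ that is closed under faces and joins. A \textit{subshape} is a subset that is itself a pasting shape. We write $I \vee J$ for the smallest pasting shape containing $I$ and $J$. An \textit{atom} of $I$ is a box of $I$ that is not the join of two boxes of $I$.
\end{definition}

\begin{remark}\label{rem.joins}
By induction on the sum of the side lengths, every box of $I$ is an iterated join of one or more atoms of $I$.

A face of the join of $p$ and $q$ is a face of $p$, a face of $q$, or the join of a face of $p$ with a face of $q$. So if a set of boxes is closed under faces, then the iterated joins of its members form a pasting shape. In particular, every box of $I \vee J$ is an iterated join of boxes of $I \cup J$ of the same dimension, and every atom of $I \vee J$ is an atom of $I$ or of $J$.
\end{remark}

\begin{definition}
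A \textit{mesh} is a tuple $G = (G_1, \dotsc, G_d)$ of finite non-empty subsets of $\N$. Its \textit{boxes} are the boxes $\prod_a [x_a, y_a]$ with $x_a, y_a \in G_a$, and the largest of these is its \textit{hull}. A box of $G$ is a \textit{cell} if $x_a < y_a$ are consecutive in $G_a$ whenever $|G_a| \geq 2$. We say that $G$ \textit{lies in} a pasting shape $I$ if all its boxes belong to $I$.
\end{definition}

Every box of $G$ is a face of an iterated join of cells. Hence $G$ lies in $I$ as soon as its cells belong to $I$.

\begin{construction}
The \textit{nerve} $[I]$ of a pasting shape $I$ is the following $d$-uple simplicial set. An $(n_1, \dotsc, n_d)$-simplex is a tuple $f$ of monotone maps $f_a : [n_a] \to \N$ such that the mesh $(\im f_1, \dotsc, \im f_d)$ lies in $I$. The \textit{hull} of $f$ is the hull of this mesh. Since the condition on $f$ can be tested on cells, $[I]$ satisfies the Segal condition in each variable.
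\end{construction}

\begin{remark}
In \cite{Ruit}, a simplex is introduced as a map of pasting shapes out of the standard grid with vertex set $\prod_a [n_a]$. Such a map $f$ preserves the constant coordinates of each box. Applying this to the box from $(0, \dotsc, x_a, \dotsc, 0)$ to $x$ shows that $f(x)_a$ depends only on $x_a$, which gives the description above.
\end{remark}

\subsection{Vertebrae and grids}
For any box $b$, let $I|_b$ be the subshape formed by the boxes of $I$ that are contained in $b$.

\begin{definition}
For $k \geq 1$, a \textit{$k$-frame} of $I$ is a $k$-box whose proper faces all belong to $I$. A \textit{$0$-frame} is a $0$-box of $I$. If $b$ is a $k$-frame, then $I|_b$ is called a \textit{$k$-entire subshape} with \textit{bounding box} $b$. This subshape is \textit{closed} if $b \in I$, and \textit{open} if it contains no $k$-box. It is a \textit{$k$-vertebra} if $b$ is minimal under inclusion among the $k$-frames of $I$.
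\end{definition}

A $k$-entire subshape contains the corners of its bounding box, so it determines that box. Thus the $k$-vertebrae are exactly the minimal $k$-entire subshapes.

\begin{definition}\label{def.grid}
Let $G$ be a mesh with solid hull $c$. A pasting shape $A$ is a \textit{grid} on $G$ if:
\begin{enumerate}
\item $A$ contains all thin boxes of $G$,
\item either $A$ has no solid boxes, or its solid boxes are exactly those of $G$,
\item each thin box of $A$ lies in $\{z \in c \mid z_a = t\}$ for some $a$ and some $t \in G_a$.\footnote{In the notation of \cite[Subsection 3.1]{Ruit}, $G_a = \im f_a$ for the map $f$ that witnesses the grid. The lower bound on the coordinates in (3) is printed there as $0$, and we read it as $f_a(0)$. That paper relies on this reading too. Otherwise a grid could send stray edges into neighbouring cells, contrary to the statement in \cite[Subsection 3.2]{Ruit} that no box of an admittable shape meets the interior of an open vertebra.}
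\end{enumerate}
The \textit{hull} and \textit{cells} of $A$ are those of $G$. The \textit{boundary} $\partial A$ consists of the boxes of $A$ that lie in the topological boundary of $c$.
\end{definition}

\subsection{Admittable and locally composable shapes}
An admittable shape is made from a grid by repeatedly inserting further grids into holes.

\begin{definition}\label{def.admittable}
A $d$-dimensional pasting shape $E$ is \textit{admittable} if there are subshapes $E_0 \subset \dotsb \subset E_m = E$ and grids $A_1, \dotsc, A_m$ with the following properties: $E_0$ is a grid, $E_j = E_{j-1} \vee A_j$, and $E_{j-1} \cap A_j = \partial A_j$ is an open $d$-vertebra of $E_{j-1}$.
\end{definition}

If $b$ is a $k$-box, we may regard $I|_b$ as a $k$-dimensional pasting shape by deleting the coordinates that are constant on $b$.

\begin{definition}
A pasting shape $I$ is \textit{locally composable} if it is finite and, for every $k \geq 1$ and every $k$-box $b \in I$, the $k$-dimensional pasting shape $I|_b$ is admittable.
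\end{definition}

\subsection{The pasting theorem}

\begin{definition}\label{def.covering}
Subshapes $I_1, \dotsc, I_n$ of $I$ form a \textit{covering} if, for all $0 \leq k \leq d$:
\begin{enumerate}
\item the closed $k$-entire subshapes of each $I_i$ are also $k$-entire subshapes of $I$,
\item each closed $k$-vertebra of $I$ is a subshape of some $I_i$.
\end{enumerate}
We write $\mathcal{P}$ for the poset of non-empty intersections of one or more of the $I_i$, ordered by inclusion.
\end{definition}

\begin{theorem}[{The pasting theorem, \cite[Subsection 3.3]{Ruit}}]\label{thm.pasting}
Let $I$ be a locally composable pasting shape of dimension $d$, with a covering $I_1, \dotsc, I_n$. Then $I = I_1 \vee \dotsb \vee I_n$, and the canonical map
\[
\colim_{J \in \mathcal{P}} [J] \to [I]
\]
is an equivalence, where the colimit is formed in $\Cat^d(\Spc)$.
\end{theorem}

\section{Proof of the pasting theorem}\label{sec.proof}

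We will build the nerve of $I$ one box at a time, using the following notion.

\begin{definition}
A \textit{subdivision} of a box $b \in I$ is a mesh that lies in $I$ and has hull $b$. A subdivision $G$ is \textit{finest} if every subdivision $S$ of $b$ satisfies $S_a \subset G_a$ for all $a$.
\end{definition}

Apart from finiteness, all that we need from local composability is this:

\begin{theorem}\label{thm.finest}
Let $b$ be a $k$-box of a locally composable pasting shape $I$.
\begin{enumerate}
\item The box $b$ has a finest subdivision.
\item If $b$ is an atom, then $I|_b$ is a closed $k$-vertebra of $I$.
\end{enumerate}
\end{theorem}

We prove this in Subsection~\ref{ssec.chambers}, after deducing the pasting theorem from it.

Call $U \subset I$ a \textit{lower set} if $I|_b \subset U$ for all $b \in U$. In that case, the simplices of $[I]$ with hull in $U$ form a subobject $[U] \subset [I]$, because simplicial operators can only shrink the hull. If the lower set $U$ is a subshape, then $[U]$ is its nerve.

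\begin{proposition}\label{prop.attach}
Let $I$ be a finite pasting shape in which every box has a finest subdivision. If a lower set $U \subset I$ contains all atoms of $I$, then $[U] \to [I]$ is a Segal equivalence.
\end{proposition}
\begin{proof}
If $U \neq I$, choose a box $b \in I \setminus U$ that is minimal under inclusion. Then $U' = U \cup \{b\}$ is a lower set. By induction on $|I \setminus U|$, it is enough to show that $[U] \to [U']$ is a Segal equivalence.

Let $G$ be the finest subdivision of $b$, and put $n_a = |G_a| - 1$. The simplices $f$ with $\im f_a \subset G_a$ for all $a$ form a subobject
\[
\Delta[n_1, \dotsc, n_d] \cong D \subset [I].
\]
Every simplex of $D$ has its hull inside $b$. Every simplex of $[I]$ with hull equal to $b$ belongs to $D$, since $G$ is finest. Moreover, by minimality of $b$, a simplex of $D$ belongs to $[U]$ exactly when its hull is not $b$. Therefore
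\[
[U] \cup D = [U'] \qquad \text{and} \qquad [U] \cap D \cong O[n_1, \dotsc, n_d].
\]
Since $b \notin U$, it is the join of two boxes of $I$. These are the cells of a subdivision of $b$, so $n_a \geq 2$ for some $a$. Lemmas~\ref{lem.outer} and~\ref{lem.gluing} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.pasting}]
Each $I_i$ is a lower set. Indeed, for $b \in I_i$, condition (1) of Definition~\ref{def.covering} gives $I_i|_b = I|_{b'}$ for some box $b'$. Then $b \subset b'$, and so $I|_b \subset I_i$. Thus $U = \bigcup_i I_i$ is a lower set with $[U] = \bigcup_i [I_i]$.

By Theorem~\ref{thm.finest}(2) and condition (2) of Definition~\ref{def.covering}, $U$ contains all atoms of $I$. Hence $I = I_1 \vee \dotsb \vee I_n$ by Remark~\ref{rem.joins}. By Theorem~\ref{thm.finest}(1) and Proposition~\ref{prop.attach}, the map $L[U] \to [I]$ is an equivalence.

It remains to check that $[U]$ is the colimit of $J \mapsto [J]$ in $d$-uple simplicial spaces, for then $L[U]$ is the colimit in $\Cat^d(\Spc)$. Given a simplex $f$ of $[U]$, let $J_f \in \mathcal{P}$ be the intersection of all $I_i$ with $f \in [I_i]$. For $J \in \mathcal{P}$, we have $f \in [J]$ if and only if $J_f \subset J$. In each degree, the diagram is therefore the coproduct, over the simplices $f$ of $[U]$ of that degree, of the corepresentable functors $\mathcal{P}(J_f, -)$. Each of these has contractible colimit, which proves the claim.
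\end{proof}

\begin{example}
Let $I$ be generated by $[0,2] \times [0,1]$, $[0,1] \times [1,2]$ and $[1,2] \times [1,2]$, and cover it by its three $2$-vertebrae. Five boxes are missing from $U$. The proof attaches $\Delta[2,0]$ for the edge $[0,2] \times \{2\}$, and a copy of $\Delta[0,2]$ for each of $\{0\} \times [0,2]$ and $\{2\} \times [0,2]$. It then attaches $\Delta[2,1]$ for $[0,2] \times [1,2]$, and finally $\Delta[1,2]$ for the whole square.
\end{example}

\subsection{Chambers}\label{ssec.chambers}
We now prove Theorem~\ref{thm.finest} by elementary geometry. Say that two solid boxes \textit{overlap} if their intersection is solid, or equivalently, if one meets the interior of the other.

\begin{definition}
A \textit{chamber} of a pasting shape $E$ is a solid frame of $E$ whose interior meets no thin box of $E$.
\end{definition}

\begin{lemma}\label{lem.overlap}
If a chamber $p$ of $E$ overlaps a solid frame $q$ of $E$, then $p \subset q$. In particular, distinct chambers do not overlap.
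\end{lemma}
\begin{proof}
The boundary of $q$ is a union of thin boxes of $E$, so it misses the interior of $p$. That interior is connected and meets $q$, so it lies in $q$.
\end{proof}

\begin{lemma}\label{lem.atoms}
Every solid atom of an admittable pasting shape is a chamber.
\end{lemma}
\begin{proof}
Take $E_j$ and $A_j$ as in Definition~\ref{def.admittable}, and let $h$ be the hull of $E_0$. We show by induction on $j$ that:
\begin{enumerate}[label=(\roman*)]
\item all boxes of $E_j$ lie in $h$, and the chambers of $E_j$ cover $h$,
\item every solid atom of $E_j$ is a chamber of $E_j$.
\end{enumerate}
By Definition~\ref{def.grid}, the cells of any grid are chambers that cover its hull, and each of its solid atoms is a cell. This settles the case $j = 0$.

Let $j \geq 1$, and let $c$ be the hull of $A_j$. The open vertebra $\partial A_j$ lies in $c$ and contains the corners of $c$, so its bounding box is $c$. Thus $c$ is a minimal solid frame of $E_{j-1}$, and $c \notin E_{j-1}$. By (i), the corners of $c$ lie in $h$, so $c \subset h$ and $c$ overlaps a chamber of $E_{j-1}$. This chamber lies in $c$ by Lemma~\ref{lem.overlap}, and equals $c$ by minimality. So $c$ is a chamber of $E_{j-1}$.

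By Remark~\ref{rem.joins}, each thin box of $E_j$ is a union of thin boxes of $E_{j-1}$ and of $A_j$. Consequently, the following are chambers of $E_j$:
\begin{itemize}
\item the chambers $p \neq c$ of $E_{j-1}$, because the boxes of $A_j$ lie in $c$, which misses the interior of $p$;
\item the cells of $A_j$, because their interiors lie in the interior of $c$, which misses the thin boxes of $E_{j-1}$.
\end{itemize}
These chambers cover $h$. Since $c \subset h$, we obtain (i).

Finally, a solid atom of $E_j$ is an atom of $E_{j-1}$ or of $A_j$. In the first case it is a chamber of $E_{j-1}$, and it differs from $c$ because $c \notin E_{j-1}$. In the second case it is a cell of $A_j$. Either way it is on the list above, which gives (ii).
\end{proof}

\begin{lemma}\label{lem.intersection}
If $p$ and $q$ are overlapping solid boxes of an admittable pasting shape $E$, then $p \cap q \in E$.
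\end{lemma}
\begin{proof}
We induct on the volume of $p$. If $p$ is an atom, then $p \cap q = p$ by Lemmas~\ref{lem.atoms} and~\ref{lem.overlap}. Otherwise, $p$ is the join of two boxes $p', p'' \in E$ along some hyperplane. If $p \cap q$ lies on one side of this hyperplane, then it equals $p' \cap q$ or $p'' \cap q$. If not, then these two boxes are solid and $p \cap q$ is their join. In both cases, the induction hypothesis gives $p \cap q \in E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.finest}]
Both claims are trivial for $k = 0$, and both depend only on $I|_b$. Replacing $I$ by $I|_b$ and $d$ by $k$, we may assume that $I$ is admittable and $b$ is solid.

(1) Let $S$ and $T$ be subdivisions of $b$. Each cell of the mesh $(S_1 \cup T_1, \dotsc, S_d \cup T_d)$ is solid, and is the intersection of a cell of $S$ with a cell of $T$. By Lemma~\ref{lem.intersection}, this mesh is again a subdivision of $b$. The box $b$ has finitely many subdivisions, including the one whose only cell is $b$. Their union is therefore a finest subdivision.

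(2) If $b$ is an atom, then it is a chamber by Lemma~\ref{lem.atoms}. By Lemma~\ref{lem.overlap}, any solid frame contained in $b$ also contains $b$. So $b$ is a minimal solid frame.
\end{proof}

This completes the proof of Theorem~\ref{thm.pasting}.

\section{Outlook: beyond locally composable shapes}\label{sec.outlook}

Proposition~\ref{prop.attach} does not mention admittability, and its condition on $U$ is sharp.

\begin{corollary}\label{cor.sharp}
Let $I$ be a finite pasting shape in which every box has a finest subdivision, and let $U \subset I$ be a lower set. Then $[U] \to [I]$ is a Segal equivalence if and only if $U$ contains all atoms of $I$.
\end{corollary}
\begin{proof}
Only necessity is left to prove. By Remark~\ref{rem.joins}, the iterated joins of boxes of $U$ form a subshape $J \subset I$. If $[U] \to [I]$ is a Segal equivalence, then $[U] \to [J]$ extends to a map $[I] \to [J]$. The composite $[I] \to [J] \subset [I]$ agrees with the identity on $[U]$, so it is the identity. Hence $J = I$, and every atom of $I$ belongs to $U$.
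\end{proof}

For instance, the pinwheel of Dawson and Par\'e \cite{DawsonPare} is a square tiled by five rectangles, no two of which have a join. The whole square is an atom, so the five tiles cannot be pasted to give it, as is also shown in \cite[Subsection 3.3]{Ruit}. When finest subdivisions are missing, it is the uniqueness of composites that can fail.

\begin{example}
Let $I$ be generated by the left, right, upper and lower halves of the square $b = [0,2] \times [0,2]$. The centre of $b$ is not a $0$-box of $I$, so the two ways of halving $b$ have no common refinement in $I$. The lower set $U = I \setminus \{b\}$ contains all atoms. Let $Z$ be the nerve of the double category that has one object, only identity arrows, and the monoid $(\N, +)$ as its squares. A map $[U] \to Z$ assigns arbitrary numbers to the four halves. It can extend to $[I]$ only if the left and right numbers have the same sum as the upper and lower ones. Thus $[U] \to [I]$ is not a Segal equivalence.
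\end{example}

\end{document}
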